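\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\PW}{\mathfrak R}
\newcommand{\EEE}{\mathcal E}
\newcommand{\OOO}{\mathcal O}
\newcommand{\XX}{\mathbf X}
\newcommand{\YY}{\mathbf Y}
\newcommand{\VV}{\mathbf V}
\newcommand{\bL}{\mathbf L}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Star}{star}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Rec}{RecCone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
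\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Patchworking in arbitrary toric varieties]{Patchworks in higher codimension\\ and arbitrary toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rau, Renaudineau and Shaw proved that a real variety near a non-singular tropical limit is homeomorphic to its patchwork, provided that the fan of the ambient toric variety is unimodular and compatible with the limit. We treat arbitrary fans. The homeomorphism exists whenever the closure of the tropical limit is non-singular, and more generally whenever it is locally a product along each torus orbit, with a transversal slice having a single branch.

We deduce this from an exact criterion. For families that are locally linear in every orbit, and whose patchwork satisfies the frontier condition, a Lipschitz isotopy from the patchwork to the real part exists if and only if the family is equisingular along the toric boundary. For primitive hypersurfaces the criterion becomes a condition on the Newton polytope. Finally, we show that the theorem fails for general fans, and that the initial degenerations cannot decide whether a mere homeomorphism exists.
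\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Combinatorial patchworking reads off the topology of a real hypersurface in a toric variety from a triangulation and a choice of signs \cite{Vir}. Sturmfels and Bihan extended Viro's method to complete intersections \cite{Stu,Bih}, and Rau, Renaudineau and Shaw reached arbitrary codimension \cite{RRS}.

Their theorem concerns a real analytic family $\XX\subset(\C^*)^n\times\mathcal D^*$ with non-singular tropical limit $X\subset\R^n$. Such a family induces a real phase structure $\EEE$ on $X$, and hence, for each fan $\Sigma$, a patchwork $\PW(\overline X,\EEE)$ in the real tropical toric variety $\PW\T\Sigma$. Suppose that $\Sigma$ is unimodular and that
\begin{equation}\label{eq:compat}
\Rec(\mathcal X)\cup\Sigma\text{ is a fan for some subdivision $\mathcal X$ of $X$.}
\end{equation}
Then \cite[Theorem 1.2]{RRS} gives, for small $t>0$, a homeomorphism
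\begin{equation}\label{eq:homeo}
(\R\Sigma,\R\overline\XX_t)\approx(\PW\T\Sigma,\PW(\overline X,\EEE))
\end{equation}
respecting torus orbits. Its authors expect that \eqref{eq:compat} can be weakened. The condition forces $\overline\XX_t$ to be transversal to all orbits. Among the linear subspaces of projective space, for example, it admits only those with no vanishing Pl\"ucker coordinate. The aim of this paper is to find out what happens without it.

We will produce more than a homeomorphism. Put $t=e^{-1/s}$, and let $\Log_s\colon\R\Sigma\to\PW\T\Sigma$ be the homeomorphism recording $s\log|x|$ and the signs of $x$. The target is a disjoint union of real vector spaces, one for each orthant of each orbit. We call these spaces \emph{orthants} too. A \emph{patchworking isotopy} for a family $\YY$ in $\C\Sigma$ is an isotopy $(\Phi_s)_{0\le s\le s_0}$ of $\PW\T\Sigma$, with $\Phi_0=\id$, such that
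\begin{itemize}
\item for every orthant $W$, the map $(w,s)\mapsto(\Phi_s(w),s)$ is a bi-Lipschitz homeomorphism of $W\times[0,s_0]$;
\item for $s>0$, the map $\Phi_s$ takes the patchwork onto $\Log_s(\R\YY_t)$.
\end{itemize}

Our first result has a purely tropical hypothesis. We call $\overline X$ \emph{split} if, near each boundary point, it is the product of its intersection with the orbit and a transversal slice with one branch. The slice may be singular, and nothing is required at torus fixed points. See Definition~\ref{def:split}.

\begin{thm}[Patchworking for split closures]\label{thm:split}
Let $\XX$ be a real analytic family with non-singular tropical limit $X$, and let $\Sigma$ be any pointed rational fan such that $\overline X\subset\T\Sigma$ is split. Then $\overline\XX$ has a patchworking isotopy, starting from $\PW(\overline X,\EEE)$. In particular, for small $t>0$ there is a homeomorphism \eqref{eq:homeo} respecting torus orbits.

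The closure $\overline X$ is split if \eqref{eq:compat} holds. It is also split if it is a non-singular tropical subvariety of $\T\Sigma$, or is non-singular away from the torus fixed points.
\end{thm}

The bounds on Betti numbers in \cite[Theorem 1.3]{RRS} hold for patchworks of all non-singular tropical subvarieties. They now pass to real varieties in the same generality.

\begin{cor}
If $\XX$ has non-singular tropical limit and $\overline X\subset\T\Sigma$ is non-singular, then $b_q(\R\overline\XX_t;\Z_2)\le\sum_p\dim H_q(\overline X;\mathcal F_p)$ for small $t>0$. The same holds for Borel--Moore homology.
\end{cor}

Theorem~\ref{thm:split} follows from a necessary and sufficient condition. We state it for families that are \emph{locally linear}: in each orbit, every initial degeneration is cut out by linear equations in independent monomials. Such a family is \emph{equisingular} if, near each orbit, the projection to that orbit is submersive on the real points of the initial degenerations and locally trivial on the patchwork. The \emph{frontier condition} is the usual axiom for stratifications, applied to the local branches of the patchwork. Precise definitions are in Section~\ref{sec:def}.

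\begin{thm}[Patchworking criterion]\label{thm:criterion}
Let $\Sigma$ be any pointed rational fan and $\YY$ a locally linear real family in $\C\Sigma$. The following are equivalent.
\begin{enumerate}
\item The family $\YY$ is equisingular.
\item The family $\YY$ has a patchworking isotopy, and its patchwork satisfies the frontier condition.
\end{enumerate}
\end{thm}

For primitive hypersurfaces no side condition remains. Below, $T(\Gamma)$ is the tangent space of $\Gamma$, and normal cones are outer normal cones.

\begin{cor}\label{cor:hyp}
Let $\XX$ be a real family of hypersurfaces inducing a unimodular triangulation of its Newton polytope $\Delta$, and let $\Sigma$ be any pointed rational fan. Then $\overline\XX$ is locally linear. It has a patchworking isotopy if and only if
\[
T(\Gamma)\cap\rho^\perp=0
\]
for every $\rho\in\Sigma$ not contained in a normal cone of $\Delta$ and every face $\Gamma$ of $\Delta$ whose normal cone meets $\relint\rho$.
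\end{cor}

One might hope that \eqref{eq:homeo} holds for every fan, or at least that a criterion of the same kind exists for mere homeomorphisms. Neither is the case.

\begin{thm}\label{thm:counter}\
\begin{enumerate}
\item There is a twisted cubic in $\C\mathbb P^3$, with non-singular tropical limit in $\R^3$, whose real part is not homeomorphic to its patchwork.
\item There are two real families of surfaces in $\C^3\times\C^*$, with non-singular tropical limit in every orbit and with identical initial degenerations, such that \eqref{eq:homeo} holds for one and fails for the other.
\end{enumerate}
\end{thm}

In particular, equisingularity is not necessary for \eqref{eq:homeo} alone. The converse in Theorem~\ref{thm:criterion} uses the Lipschitz bounds.

Here is the plan of the proof. In each orthant we consider the union of the sets $\Log_s(\R\YY_t)\times\{s\}$. For a linear space its closure is a Lipschitz graph (Lemma~\ref{lem:graph}). In general it is locally a small perturbation of such a graph, uniformly along unbounded cells (Lemma~\ref{lem:compare}). Equisingularity makes the projections between these graphs trivial (Proposition~\ref{prop:model}), so an isotopy of the boundary of an orthant lifts locally to its interior. The lifts are glued by a contraction argument. The converse follows by rescaling a given isotopy. For Theorem~\ref{thm:split}, the remaining task is to show that the boundary strata of $\overline\XX$ again have non-singular tropical limits.

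The proof in \cite{RRS} rests on the real semi-stable degenerations of \cite{Rau}. Esterov has since given a patchworking theorem for sch\"on families and applied it to engineered complete intersections \cite[Section 5]{Est}. Both approaches use compactifications transversal to the boundary. Improper intersections with orbits are also known to obstruct the continuity of the section of the tropicalization map \cite{GRW}. Our induction over orbits imitates Thom's isotopy lemma \cite{Mat}, and the gluing is in the spirit of the Lipschitz isotopy arguments of Siebenmann and Sullivan \cite{SS}. Lemma~\ref{lem:graph} builds on Birch's theorem \cite{Bir} and on Stewart's bound for scaled projections \cite{Ste}.

\section{Patchworks in arbitrary toric varieties}\label{sec:def}

\subsection{Orthants}
We follow the notation of \cite{RRS}. Fans are finite, rational and pointed. The orbit of $\T\Sigma$ attached to $\rho$ is $\R(\rho)=\R^n/T(\rho)$. A sequence $w_j\in\R^n$ converges to $p\in\R(\rho)$ if its image in $\R(\rho)$ does, and $\langle m,w_j\rangle\to-\infty$ for all $m\notin\rho^\perp$ that are non-positive on $\rho$. Such a sequence stays within bounded distance of $\rho$. The closure of a polyhedron $\sigma\subset\R^n$ meets $\R(\rho)$ if and only if $\Rec(\sigma)$ meets $\relint\rho$, and the intersection is then the projection of $\sigma$ \cite[Lemma 3.9]{OR}.

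Two orthants form an \emph{incident pair} $(W,W')$ if $W'\subset\overline W\setminus W$. We write $\pi\colon W\to W'$ for the projection and $K$ for its kernel, and identify $W$ with $K\times W'$ by a linear splitting. Objects attached to $W'$ carry a prime. Orbit closures are toric varieties, and sign changes permute orthants. So, when $W$ is fixed, we may assume that it is the positive orthant of the dense torus and that $W'=\R(\rho)$.

\subsection{Locally linear families}
Let $\KK$ be the field of convergent real Puiseux series. A \emph{real family} $\YY$ in $\C\Sigma$ is a reduced closed subscheme of the toric variety of $\Sigma$ over $\KK$. It has fibres $\YY_t$ for small $t>0$. Let $\YY^\rho$ be its reduced intersection with the orbit $\OOO_\rho$. A term $cx^m$ has \emph{weight} $\langle m,w\rangle-\val(c)$ at $w$, and initial forms retain the terms of largest weight.

\begin{definition}
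A subscheme of an $n$-dimensional real torus is \emph{linear} if its ideal is generated by real affine-linear forms in monomials $y_1,\dots,y_n$ with linearly independent exponents. A real family $\YY$ is \emph{locally linear} if all the schemes $\init_w\YY^\rho$ are linear. Its \emph{patchwork} $\PW(\YY)\subset\PW\T\Sigma$ consists of the points $w\in\R(\rho)$ with sign $\varepsilon$ such that $\init_w\YY^\rho$ has a real point of sign $\varepsilon$.
\end{definition}

Linear subschemes are smooth, and their initial degenerations are linear. An equidimensional family in a torus has \emph{non-singular tropical limit} if its tropicalization has weights one and is locally isomorphic, over $\Z$, to projective matroid fans. In that case every non-empty initial degeneration is linear in a basis of the character lattice, and in particular geometrically integral. This is due to Katz and Payne \cite[Proposition 4.2]{KP}; see \cite[Lemma 4.1 and the proof of Proposition 4.2]{RRS}.

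Fix a locally linear family $\YY$. The ideal of each $\YY^\rho$ has a finite generating set whose initial forms generate all its initial ideals \cite[Sections 2.5--2.6]{MS}. Using rational hyperplane arrangements, we subdivide each $\R(\rho)$ so that these initial forms are constant on the relative interior of each cell, and so that the projections $\pi$ map relative interiors into relative interiors.

For an orthant $W$, put $P=\PW(\YY)\cap W$. For $w\in W$, let $L_w\subset W$ be the image under $\log|\cdot|$ of the real points of the initial degeneration at $w$ that lie in this orthant. Thus $w\in P$ if and only if $L_w\neq\emptyset$. We write $\Star_wP\subset W$ for the tangent cone of $P$ at $w$.

\subsection{Equisingularity}
For an incident pair, let $E\subset P$ be the union of the relatively open cells in $P$ whose closures meet $W'$. It is the intersection of $P$ with an open neighbourhood of $W'$.

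\begin{lemma}\label{lem:incl}
For $w\in E$ we have $\init_{\pi w}I'\subset\init_wI$, where $I$ and $I'$ are the ideals of $\YY$ in the two orbits. In particular $\pi(L_w)\subset L'_{\pi w}$.
\end{lemma}

\begin{proof}
Let $w\in\relint\sigma$ and $v\in\Rec(\sigma)\cap\relint\rho$. By the Nullstellensatz in the affine chart of $\rho$, every $f\in I'$ satisfies a relation
\begin{equation}\label{eq:null}
f^k-\sum_{\langle m,v\rangle<0}c_mx^m\in I.
\end{equation}
At $w+\lambda v\in\relint\sigma$, with $\lambda\gg0$, its initial form is $(\init_{\pi w}f)^k$. The ideal $\init_wI$ is radical, so it contains $\init_{\pi w}f$.
\end{proof}

Let $B$ be a metric space. A set $S\subset K\times B$ is \emph{trivial over $B$} if some bi-Lipschitz homeomorphism of $K\times B$ preserving the second coordinate takes $S$ to a product $A\times B$. Triviality is preserved by pull-back along Lipschitz maps to $B$.

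\begin{definition}\label{def:equi}
The family $\YY$ is \emph{equisingular} if, for every incident pair and every $w\in E$,
\begin{enumerate}
\item[(a)] the map $\pi\colon L_w\to L'_{\pi w}$ is a submersion;
\item[(b)] the cone $\Star_wP$ is trivial over $\Star_{\pi w}P'$.
\end{enumerate}
The patchwork satisfies the \emph{frontier condition} if, for every incident pair and every open set $O\subset\PW\T\Sigma$, the closure of each connected component of $O\cap P$ meets $O\cap P'$ in a relatively open set.
\end{definition}

Conditions (a) and (b) depend only on the cell containing $w$, so there are finitely many of them. It is equivalent to impose them at all $w\in P$ in some neighbourhood of $W'$. Hence the choice of subdivisions is irrelevant.

\section{The local cases}

Put $\widehat W=W\times[0,\infty)$, with last coordinate $s$, and identify $W$ with $W\times\{0\}$. All maps between such spaces will preserve $s$. A subscript $s$ denotes the slice of a set, or the restriction of a map, at level $s$. We also write $\pi$ for $\pi\times\id$.

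\subsection{Linear spaces}
Let $L\subset W$ be the logarithm of the positive part of a linear subscheme. Define $C=C(L)\subset\widehat W$ as the closure of $\{(sw,s):w\in L,\ s>0\}$.

\begin{lemma}\label{lem:graph}
If $L\neq\emptyset$, there is a linear subspace $N\subset W$ such that every coset $w+N$ meets every slice $C_s$ in exactly one point $R_s(w)$. The retraction $R\colon\widehat W\to C$ is Lipschitz, and is analytic for $s>0$. Consequently $\Psi_s=\id+R_s-R_0$ defines a bi-Lipschitz homeomorphism $\Psi$ of $\widehat W$ taking $C_0\times[0,\infty)$ to $C$.
\end{lemma}

\begin{proof}
In suitable linear coordinates, $L=\{\log y:y\in(a+V)\cap\R^n_{>0}\}$ for a linear subspace $V$. Put $N=V^\perp$. The function $\sum y_i(\log y_i-1-w_i)$ is strictly convex and proper on $(a+V)\cap\R^n_{\ge0}$. It attains its minimum at a positive point, which is characterised by $\log y-w\in N$. This defines $R_1$.

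The tangent space of $L$ at $\log y$ is $y^{-1}V$. For each sign pattern occurring in $V$, fix a vector $\zeta\in V$ with that pattern. Any $\xi\in y^{-1}V$ has the same signs as one of these, and then $\langle\zeta,\xi\rangle\ge c|\xi|$ with $c>0$ independent of $y$. So the tangent spaces are uniformly transversal to $N$. Hence $R_1$ is analytic, and its differential, which is the projection to the tangent space along $N$, is bounded.

For $s>0$ we have $R_s(w)=sR_1(u)$ with $u=w/s$, and therefore
\[
\partial_sR_s(w)=R_1(u)-DR_1(u)u=(\id-DR_1(u))R_1(u).
\]
To bound this, we show that $\log y$ is within bounded distance of $y^{-1}V$. Put $y_0=1$, and let $\widetilde V\subset\R^{n+1}$ be spanned by $\{1\}\times(a+V)$. Select greedily, in order of increasing $y_i$, a set $B$ of coordinates forming a basis of $\widetilde V^*$. On $\widetilde V$ we then have $\xi_i=\sum_{k\in B}c_{ik}\xi_k$, where $c_{ik}\neq0$ implies $y_k\le y_i$. There are finitely many possibilities for the $c_{ik}$. Take $\xi\in\widetilde V$ with $\xi_k=y_k\log y_k$ for $k\in B$. Then
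\[
\frac{\xi_i}{y_i}-\log y_i=\sum_{k\in B}c_{ik}\frac{y_k}{y_i}\log\frac{y_k}{y_i}=O(1).
\]
In particular $\xi_0=O(1)$. The vector $\xi-\xi_0y$ lies in $\{0\}\times V$, and $y^{-1}(\xi-\xi_0y)=\log y+O(1)$, as required.

Thus $R$ is Lipschitz and extends to $s=0$. Finally, $R_s-R_0$ takes values in $N$ and is constant on cosets of $N$, so $\Psi_s^{-1}=\id-R_s+R_0$.
\end{proof}

\subsection{Comparison with the initial degenerations}
For $Q\subset W$, the words \emph{near $Q$} mean on the $r$-neighbourhood of $Q$ in $\widehat W$, for some $r>0$. A vector-valued map defined near $Q$ is \emph{negligible} if it vanishes on $Q$ and its Lipschitz constant on the $r$-neighbourhood tends to $0$ with $r$. A \emph{perturbation} of a linear map along $Q$ is a map differing from it by a negligible one.

Perturbations can be composed. By McShane's extension theorem, a negligible map agrees near $Q$ with a global map of arbitrarily small Lipschitz constant. So a perturbation of the identity agrees near $Q$ with a bi-Lipschitz homeomorphism of $\widehat W$, whose inverse is again a perturbation of the identity.

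Let $Z\subset\widehat W$ be the closure of the union of the sets $(\Log_s(\R\YY_t)\cap W)\times\{s\}$, for small $s>0$. Fix a cell $\sigma$ and a closed, possibly unbounded, polyhedron $Q\subset\relint\sigma$. After multiplying the coordinates by powers of $t$, which translates $Z$, we assume that $0\in\relint\sigma$. Put $C=C(L_0)$. It is invariant under $T(\sigma)$.

\begin{lemma}\label{lem:compare}
There is a perturbation $\theta$ of the identity along $Q$, with $\theta_0=\id$, such that $Z=\theta^{-1}(C)$ near $Q$.
\end{lemma}

\begin{proof}
We begin with an observation. If $\Trop\VV\cap Q=\emptyset$ for a subscheme $\VV$ of the torus, then near $Q$ there are no points $(\Log_sx,s)$ with $x\in\R\VV_t$. Otherwise, take such points $(w_j,s_j)$ whose distance to $Q$ tends to $0$. Each member of a tropical basis of $\VV$ has two terms whose weights at $w_j$ are maximal up to $O(s_j)$. We may assume that these terms do not depend on $j$. The finitely many linear inequalities expressing that $w\in Q$ and that these terms have maximal weight can then be solved up to an arbitrarily small error. By Farkas' lemma they have a solution, which lies in $\Trop\VV\cap Q$. This proves the observation, and the lemma when $\init_0I$ is the unit ideal.

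Call a Laurent polynomial \emph{small} if all its terms have negative weight on $\relint\sigma$. Divide each of the chosen generators of $I$ by a term of maximal weight. It becomes the sum of its initial form, which lies in $\R[\sigma^\perp]$, and a small polynomial. Taking homogeneous components for the grading by $\Z^n/\sigma^\perp$, we obtain:
\begin{equation}\label{eq:lift}
\text{for each }h\in\init_0I\cap\R[\sigma^\perp]\text{ there is a small $r$ with }h+r\in I.
\end{equation}
Evaluate a small $r$ at $x=e^{w/s}$, $t=e^{-1/s}$. Each term has the form $c(t)e^{\lambda(w)/s}$, where $c$ is a convergent power series in a root of $t$, and $\lambda$ is affine and bounded above by a negative constant near $Q$. So $r$, $s\partial_wr$ and $s\partial_sr$ tend to $0$ uniformly as $s\to0$. Hence $s\log(1+r)$ is negligible.

By Gaussian elimination, $\init_0I$ is generated by forms $y_j-\ell_j$, $j\in J$, with $\ell_j$ affine in the $y_i$, $i\notin J$. These forms are homogeneous for the above grading, since the ideal is homogeneous and contains no non-zero polynomial in the $y_i$, $i\notin J$. So $h_j=1-\ell_j/y_j$ lies in $\R[\sigma^\perp]$. Choose $f_j=h_j+r_j\in I$ by \eqref{eq:lift}, and set
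\[
\theta_s(w)=w+s\sum_{j\in J}\log(1+r_j)\,e_j,
\]
where $(e_i)$ is the basis dual to the exponents of the $y_i$. This map replaces $y_j$ by $y_j(1+r_j)$. Thus, near $Q$ and for $s>0$, the set $\theta^{-1}(C)$ is defined by the ideal $I_1=(f_j:j\in J)$.

It remains to compare $I_1$ with $I$. Translate any rational point of $\relint\sigma$ to the origin. Choose a ring $A=\R\{t^{1/k}\}$ over whose fraction field all the data are defined, and put $M=I\cap A[x^{\pm1}]$. The reductions of the $f_j$ generate $\init_0I$, so $M=(f_j)+t^{1/k}M$. Nakayama's lemma gives $g\equiv1\pmod{t^{1/k}}$ with $gI\subset I_1$. Therefore the rational polyhedral set $\Trop V(I_1:I)$ misses $\relint\sigma$. Since $V(I_1)=V(I)\cup V(I_1:I)$, the observation shows that $Z=\theta^{-1}(C)$ near $Q$ for $s>0$. Now take closures.
\end{proof}

It follows that $Z_0=P$ and $C(L_w)_0=\Star_wP$. Moreover, $C(L_w)$ is the tangent cone of $Z$ at $w$, and the rescalings of $Z$ converge to it uniformly in $w\in Q$. By Lemma~\ref{lem:graph}, the set $P$ is a topological manifold, of dimension $\dim L_w$ at $w$.

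The projection $\pi$ need not map $Z$ into $Z'$. We correct it by a term that disappears at infinity.

\begin{lemma}\label{lem:proj}
Suppose that $Q\subset P$ and $v\in\Rec(\sigma)\cap\relint\rho$. There is a perturbation $\Pi$ of $\pi$ along $Q$ which, near $Q$, maps $Z$ into $Z'$ and satisfies $\Pi_s(w)-\pi w\to0$, uniformly in $s$, as $w\to\infty$ in some open cone containing $v$.
\end{lemma}

\begin{proof}
Apply the preceding proof to $Z'$ and $\pi Q$, obtaining $f'_j=h'_j+r'_j$ and $\theta'$. By Lemma~\ref{lem:incl} and \eqref{eq:lift}, there are small $r''_j$ with $h'_j+r''_j\in I$. The map
\[
\delta=s\sum_j\bigl(\log(1+r''_j)-\log(1+r'_j)\bigr)e'_j
\]
is negligible, and $\theta'\pi+\delta$ sends $Z$ into $C'$. On $Z$ we have $r'_j-r''_j=f'_j$. By \eqref{eq:null}, this tends to $0$, uniformly in $s$, as $w\to\infty$ in a thin cone around $v$. Near $Q$, the map $\widetilde R=\theta^{-1}R\theta$ is a Lipschitz retraction onto $Z$ that fixes $Q$, and so moves points by a bounded amount. Take $\Pi=(\theta')^{-1}\circ(\theta'\pi+\delta\widetilde R)$.
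\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that $Q\subset P$, that $\pi(C)\subset C'$ and that $C$ is trivial over $C'$. Let $\Pi$ be a perturbation of $\pi$ along $Q$ mapping $Z$ into $Z'$ near $Q$. Then there are a set $A\subset K$ and a bi-Lipschitz homeomorphism $\Theta\colon\widehat W\to K\times\widehat W'$ such that, near $Q$, the second component of $\Theta$ is $\Pi$ and $Z=\Theta^{-1}(A\times Z')$.
\end{lemma}

\begin{proof}
Using $\theta$ and $\theta'$, we may assume that $Z=C$ and $Z'=C'$. Pull back the trivialisation by the retraction $R'\colon\widehat W'\to C'$. This gives bi-Lipschitz coordinates $(k,y)\in K\times\widehat W'$ in which $\pi(k,y)=y$ and $C=A\times C'$. Extend $\Pi-\pi$ to a global map with small Lipschitz constant. By the contraction principle, $\Theta(k,y)=(k,\Pi(k,y))$ is a bi-Lipschitz homeomorphism. Near $Q$ it sends $C$ into $A\times C'$.

For the reverse inclusion, apply the contraction principle in $C'_s\cong W'/N'$. For every $z=(k,y)$ it gives a unique $z^*=(k,y^*)$ with $y^*\in C'$ and $R'\Pi(z^*)=R'\Pi(z)$. The map $z\mapsto z^*$ is Lipschitz and fixes $Q$. Suppose that $z$ is near $Q$ and $\Theta(z)\in A\times C'$. Then $z^*$ is a point of $C$ near $Q$, so $\Pi(z^*)\in C'$. Hence $\Theta(z^*)=\Theta(z)$, and $z=z^*\in C$.
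\end{proof}

\subsection{Gluing Lipschitz isotopies}
Let $M$ be a metric space. A \emph{transport} on $U\subset M$ is a Lipschitz map $U\times[0,s_0]^2\to M$, $(x,a,b)\mapsto\tau_a^b(x)$, such that $\tau_a^a=\id$, and $\tau_b^a\tau_a^b(x)=x$ whenever $\tau_a^b(x)\in U$. It \emph{preserves} a family of subsets $S_a\subset M$ if, for $x\in U$, the conditions $x\in S_a$ and $\tau_a^b(x)\in S_b$ are equivalent.

\begin{lemma}\label{lem:glue}
Let $M$ be a proper metric space with cocompact isometry group. Suppose that every ball of radius $r$ carries a transport with Lipschitz constant at most $\kappa$. Then there are $m$ and $s_1>0$, depending only on $M,r,\kappa,s_0$, and a bi-Lipschitz homeomorphism $(x,s)\mapsto(\Phi_s(x),s)$ of $M\times[0,s_1]$ with $\Phi_0=\id$, with the following property. Each $\Phi_s(x)$ is obtained from $x$ by applying at most $m$ of the given transports, over consecutive intervals that subdivide $[0,s]$, and the same steps can be run backwards.
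\end{lemma}

\begin{proof}
Choose a maximal $r/5$-separated set $x_1,x_2,\dots$ in $M$. Normalise the functions $\max(0,2r/5-d(\cdot,x_i))$ to a partition of unity $(\lambda_i)$. The $\lambda_i$ are uniformly Lipschitz, and a closed ball $B$ of radius $r/5$ meets at most $m$ of their supports, for some $m$. For these indices, $B$ lies within distance $4r/5$ of $x_i$.

For $x,z\in B$ and small $s$, let $T(z,x,s)$ be the result of applying to $x$, in the order of the indices, the transport of the ball around $x_i$
\[
\text{from time }s\sum_{k<i}\lambda_k(z)\quad\text{to time }s\sum_{k\le i}\lambda_k(z).
\]
Let $S(z,y,s)$ be the result of running these steps backwards from $y$. Both maps are uniformly Lipschitz, displace their second argument by $O(s)$, and have Lipschitz constant $O(s)$ in $z$.

Put $\Phi_s(x)=T(x,x,s)$, which does not depend on $B$. If $y$ is the centre of $B$, then $\Phi_s(x)=y$ if and only if $x\in B$ and $x=S(x,y,s)$. For small $s$ the right-hand side is a contraction of $B$. So there is a unique solution, and it is locally Lipschitz in $(y,s)$ at a uniform scale and with a uniform constant. As displacements are bounded, the Lipschitz estimates are global.
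\end{proof}

\subsection{Projections of linear spaces}
We now show that conditions (a) and (b), which concern the levels $s>0$ and $s=0$ separately, give triviality across all levels.

\begin{prop}\label{prop:model}
If $\YY$ is equisingular and $w\in E$, then $C=C(L_w)$ is trivial over $C'=C(L'_{\pi w})$.
\end{prop}

\begin{proof}
Let $\Lambda\subset W$ be the largest linear subspace under which $L_w$ is invariant. We use descending induction on $\dim\Lambda$.

First we claim that $C$ is locally trivial over $C'$ at every point of $K\times C'$ outside $\Lambda$. This is clear at points outside $C$, and follows from (a) where $s>0$. Let $u\in C_0\setminus\Lambda$. Regard the initial degenerations at $w$ and $\pi w$ as constant families, whose sets $Z$ and $Z'$ are $C$ and $C'$. Their initial degenerations at $u$ and $\pi u$ are those of $\YY$ at $w+\epsilon u\in E$ and at its projection, for small $\epsilon>0$. By Lemma~\ref{lem:compare}, $C(L_{w+\epsilon u})$ is the tangent cone of the cone $C$ at $u$, so it is invariant under $\Lambda+\R u$. The claim follows from the induction hypothesis and Lemma~\ref{lem:stable}, applied with $Q=\{u\}$ and $\Pi=\pi$.

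By (a), the set $\pi(L_w)$ is open in the analytic graph $L'_{\pi w}$. Hence that graph is invariant under $\pi\Lambda$. Choose the splitting $W=K\times W'$ so that $\Lambda=\Lambda_0\times\pi\Lambda$. Lemma~\ref{lem:graph} identifies $C'$ with $(W'/N')\times[0,\infty)$. Write this as $\pi\Lambda\times H$, with $H=V\times[0,\infty)$ for a vector space $V$. The fibre of $C$ over a point depends only on its component $\beta\in H$. Call it $A_\beta\subset K$. We must show that the family $(A_\beta)$ is trivial over $H$.

Suppose that $V=0$, so that each $C'_s$ is a coset of $\pi\Lambda$. The map $\Psi_s$ of Lemma~\ref{lem:graph} commutes with translations by $\Lambda$. It takes $K\times C'_0$ to $K\times C'_s$, and $C_0$ to $C_s$. Dividing by $\pi\Lambda$ gives the trivialisation.

Suppose that $V\neq0$. Choose $\beta_0\neq0$ in $V\times\{0\}$ and $\beta_1$ in the interior of $H$. For $0\le a\le1$, set
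\[
c_a(\beta)=(1-a)|\beta|\beta_0+a\beta+a(1-a)|\beta|\beta_1,\qquad
S_a=\{(k,\beta):k\in A_{c_a(\beta)}\}.
\]
Note that $c_a(\beta)\neq0$ for $\beta\neq0$. The family $S_1$ is the one we study. The family $S_0$ is pulled back from level $s=0$, so it is trivial by (b).

Give $M=(K\times H)\setminus\Lambda_0$ the length element $|dz|/\dist(z,\Lambda_0)$. It is a proper metric space. Dilations and translations by $\Lambda_0$ act on it cocompactly by isometries, and preserve each $S_a$. By the claim, near any point of $M$ the family $(A_\beta)$ has a trivialisation $(k,\beta)\mapsto(\phi_\beta(k),\beta)$. Therefore, near any point of $M\times[0,1]$, the formula
\[
\tau_a^b(k,\beta)=\bigl(\phi_{c_b(\beta)}^{-1}\phi_{c_a(\beta)}(k),\beta\bigr)
\]
defines a transport preserving $\beta$ and $(S_a)$. By cocompactness we obtain such transports on all balls of a fixed radius and all time intervals of a fixed length, with a uniform Lipschitz constant.

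Finitely many applications of Lemma~\ref{lem:glue} give a bi-Lipschitz homeomorphism of $M$ with bounded displacement that preserves $\beta$ and takes $S_0$ to $S_1$. It changes $\dist(z,\Lambda_0)$ by a bounded factor, and moves $z$ by $O(\dist(z,\Lambda_0))$ in the Euclidean metric. So it extends, by the identity on $\Lambda_0$, to a Euclidean bi-Lipschitz homeomorphism of $K\times H$. Hence $S_1$ is trivial.
\end{proof}

\section{Patchworking close to the tropical limit}

\subsection{Construction of the isotopy}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, $(1)\Rightarrow(2)$]
We construct $\Phi$ on the orthants in order of increasing dimension, decreasing $s_0$ finitely often. Suppose that it is defined on $\partial W=\overline W\setminus W$, and put $\Phi_a^b=\Phi_b\Phi_a^{-1}$ there. Call a transport on $U\subset W$ \emph{admissible} if it preserves $(Z_s)$ and
\[
\tau_{a_j}^{b_j}(w_j)\to\Phi_a^b(p)\quad\text{whenever }U\ni w_j\to p\in\partial W\text{ and }(a_j,b_j)\to(a,b).
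\]
Call $S\subset W$ \emph{good} if there are $r>0$ and finitely many admissible transports such that every ball of radius $r$ centred in $S$ lies in the domain of one of them.

It suffices to show that $W$ is good. Indeed, Lemma~\ref{lem:glue} then defines $\Phi$ on $W$, with $\Phi_s(P)=Z_s$. Let $(w_j,s_j)\to(p,s)$ with $p\in\partial W$. After passing to a subsequence, the list of transports used to compute $\Phi_{s_j}(w_j)$ is constant and the intermediate times converge. Admissibility then gives $\Phi_{s_j}(w_j)\to\Phi_s(p)$. The same argument applies to $\Phi^{-1}$, so we obtain an isotopy of $\overline W$.

Finite unions of good sets are good, and a good set has a good uniform neighbourhood. Every cell $\sigma$ is covered by any uniform neighbourhood of its relative boundary together with a closed polyhedron $Q\subset\relint\sigma$. By induction on $\dim\sigma$, it is enough to show that such a $Q$ is good.

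There is a transport preserving $(Z_s)$ near $Q$. If $Q\subset P$, take $\Theta_b^{-1}\Theta_a$ with $\Theta=\Psi^{-1}\theta$, from Lemmas~\ref{lem:graph} and~\ref{lem:compare}. Otherwise $Z$ is empty near $Q$, and we take the identity. This transport is admissible on bounded sets. By compactness of the set of directions in $\Rec(\sigma)$, it remains to find, for each non-zero $v\in\Rec(\sigma)$, a transport near $Q$ that is admissible in a thin cone around $v$. If $v\notin|\Sigma|$, no sequence in such a cone converges to $\partial W$, and the same transport works.

So let $v\in\relint\rho$ and $W'=\R(\rho)$. If $Q\subset P$, take $\Pi$ from Lemma~\ref{lem:proj}, and $\Theta$ from Proposition~\ref{prop:model} and Lemma~\ref{lem:stable}. Otherwise take $\Pi=\pi$, $\Theta=\id$ and $A=\emptyset$. Set
\[
\tau_a^b=\Theta_b^{-1}\circ(\id_K\times\Phi_a^b|_{W'})\circ\Theta_a.
\]
This is a transport, and it preserves $(Z_s)$ near $Q$ because $Z=\Theta^{-1}(A\times Z')$ there. Since $\Phi_a^b$ is uniformly Lipschitz on $W'$, Lemma~\ref{lem:proj} gives
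\begin{equation}\label{eq:asym}
\pi\tau_a^b(w)-\Phi_a^b(\pi w)\to0,
\end{equation}
uniformly in $a,b$, as $w\to\infty$ near $Q$ in a thin cone around $v$.

Choose this cone so thin that its closure, away from the origin, meets only those cones of $\Sigma$ that contain $\rho$. A sequence $w_j$ in it can converge to a boundary point $p\in\R(\rho_1)$ only if $\rho_1\supset\rho$, and then $\pi w_j\to p$ as well. By \eqref{eq:asym} and the continuity of $\Phi$ on $\partial W$, the image of $\tau_{a_j}^{b_j}(w_j)$ in $\R(\rho_1)$ tends to $\Phi_a^b(p)$. As $\tau$ has bounded displacement, $\tau_{a_j}^{b_j}(w_j)$ itself tends to $\Phi_a^b(p)$. So $\tau$ is admissible, and the isotopy is constructed.

Finally we check the frontier condition. Let $B$ be a component of $O\cap P$, and $p\in\overline B\cap O\cap P'$. Choose an open neighbourhood $O_1\subset O$ of $p$ such that $O_1\cap W$ is convex and stable under adding $\rho$, and $O_1\cap P\subset E$. Then $B$ contains $O_1\cap\sigma$ for some cell $\sigma\subset P$ with $p\in\overline\sigma$. In particular it contains a point $w\in O_1$ with $\pi w=p$. By (b), a small connected neighbourhood of $w$ in $P$ projects onto a neighbourhood of $p$ in $P'$. Each of its points $u$ is the origin of a ray in $O_1\cap P$ converging to $\pi u$. Hence $\overline B$ contains a neighbourhood of $p$ in $P'$.
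\end{proof}

\subsection{Necessity of equisingularity}

\begin{lemma}\label{lem:rescale}
Suppose that $\YY$ has a patchworking isotopy, and let $w\in E$. Write $L=L_w$ and $L'=L'_{\pi w}$. For some $x\in L$, the three maps of pairs
\[
(W,C_0)\to(W',C'_0),\quad(W,L)\to(W',L'),\quad(W,T_xL)\to(W',T_{\pi x}L')
\]
induced by $\pi$ are conjugate by bi-Lipschitz homeomorphisms of $W$ and $W'$.

If $\dim\pi(L)=\dim L'$, then \textup{(a)} and \textup{(b)} hold at $w$, and the differentials of $\pi\colon L\to L'$ have uniformly bounded right inverses.
\end{lemma}

\begin{proof}
Let $v\in\relint\rho$ be a recession vector of the cell containing $w$. Put $w_j=w+\lambda_jv$ and
\[
F_j(u)=j\bigl(\Phi_{1/j}(w_j+u/j)-w_j\bigr),\qquad
F'_j(u')=j\bigl(\Phi_{1/j}(\pi w+u'/j)-\pi w\bigr).
\]
These maps are uniformly bi-Lipschitz and have uniformly bounded displacement. The map $\Phi_{1/j}$ is continuous at the points of $W'$. So we can choose $\lambda_j$ large enough that $|\pi F_j(u)-F'_j(\pi u)|\le1/j$ for $|u|\le j$. By the Arzel\`a--Ascoli theorem, a subsequence converges to bi-Lipschitz homeomorphisms $F,F'$ with $\pi F=F'\pi$. Lemma~\ref{lem:compare}, applied to $w+\R_{\ge0}v$ and to $\{\pi w\}$, gives $F(C_0)=L$ and $F'(C'_0)=L'$.

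Put $x=F(0)$. Subsequential limits of $j(F(u/j)-x)$ and $j(F'(u'/j)-\pi x)$ take the cones $C_0$ and $C'_0$ to $T_xL$ and $T_{\pi x}L'$, and commute with $\pi$. This proves the first statement.

If $\dim\pi(L)=\dim L'$, then $T_xL\to T_{\pi x}L'$ is onto. So $T_xL$ is trivial over $T_{\pi x}L'$, and the same holds for the other two pairs. This gives (b). It also gives, through each point of $L$, a section $L'\to L$ with a uniform Lipschitz constant. The statement on differentials follows, and with it (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, $(2)\Rightarrow(1)$]
For $w\in E$, let $r(w)=\dim\pi(L_w)$. By Lemma~\ref{lem:rescale}, the map $\pi|_P$ is conjugate near $w$ to a linear map of rank $r(w)$. So $r$ is constant on the component $B$ of $E$ containing $w$, and the polyhedral set $\overline B\cap W'$ has dimension $r(w)$. By the frontier condition, it contains a neighbourhood of $\pi w$ in $P'$. Hence $r(w)=\dim L'_{\pi w}$, and Lemma~\ref{lem:rescale} gives (a) and (b).
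\end{proof}

\section{Non-singular tropical limits}

Let $\XX$ be a $d$-dimensional real family in the torus with non-singular tropical limit $X$. Write $\XX^\rho$ for the reduced intersection $\overline\XX\cap\OOO_\rho$, and $X^\rho=\overline X\cap\R(\rho)$. Tropicalization commutes with closure \cite[Theorem 6.2.18]{MS}, so $\Trop\XX^\rho=X^\rho$ as sets.

\subsection{Split closures}
Regard $\rho$ as a full-dimensional cone in $T(\rho)$, and let $o$ be the fixed point of its tropical toric variety.

\begin{definition}\label{def:split}
The closure $\overline X$ is \emph{split} if the following holds for all $\rho$ with $0<\dim\rho<n$ and all $p\in X^\rho$. There are a splitting of lattices $\R^n=T(\rho)\times\R(\rho)$ and a polyhedral set $F\subset T(\rho)$ such that
\begin{enumerate}
\item $X$ coincides with $F\times X^\rho$ in a neighbourhood of $p$;
\item $o$ has arbitrarily small open neighbourhoods meeting $F$ in a connected set.
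\end{enumerate}
\end{definition}

When $\dim\rho=n$, item (1) holds trivially with $F=X$.

\begin{lemma}\label{lem:examples}
If \eqref{eq:compat} holds, or if $\overline X$ is non-singular away from the torus fixed points, then $\overline X$ is split.
\end{lemma}

\begin{proof}
Under \eqref{eq:compat}, every $\sigma\in\mathcal X$ whose closure meets $\R(\rho)$ has $\rho\subset\Rec(\sigma)$. Each inequality defining $\sigma$ is then either invariant under $T(\rho)$ or automatic near $\R(\rho)$. So we can take $F=T(\rho)$.

If $\overline X$ is non-singular at $p$, then by \cite[Definition 3.1]{RRS} there are toric coordinates in which $p=(-\infty,0)\in\T^k\times\R^{n-k}$ and $X$ agrees near $p$ with a projective matroid fan $\mathbb P\Sigma_M$. A vector lies in this fan when all its sublevel sets are flats. Near $p$, the coordinates in $G=\{1,\dots,k\}$ are smaller than all others. So $X$ agrees there with $\Sigma_{M|G}\times\mathbb P\Sigma_{M/G}$. The sets $\Sigma_{M|G}\cap\{\max w_i<-\lambda\}$ are star-shaped about $-(\lambda+1)(1,\dots,1)$, hence connected.
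\end{proof}

\begin{prop}\label{prop:strata}
If $\overline X$ is split, then each $\XX^\rho$ is a union of equidimensional families with disjoint non-singular tropical limits. In particular, $\overline\XX$ is locally linear.
\end{prop}

We use the following remark, which holds by comparing dimensions:
\begin{equation}\label{eq:product}
\parbox{0.84\textwidth}{if an integral subvariety of a product of two tori has tropicalization $F_1\times F_2$, then it is the product of the closures of its two projections.}
\end{equation}

\begin{proof}
We may assume that $0<\dim\rho<n$. Extend scalars to a complete algebraically closed field with value group $\R$ and residue field $\C$. Let $p\in X^\rho$, and work in the affine chart of $\rho$.

\emph{The support.} At a point $(u,p)$, with $u\in F$ general and close to $o$, the star of $X$ is the product of a rational linear space and $\Star_pX^\rho$. Modulo its lineality space, a matroid fan is the product of the projective fans of the connected components of the matroid. Products of projective matroid fans and linear spaces are again projective matroid fans, by parallel connection. Adding or deleting parallel elements changes only the ambient lattice. Hence $\Star_pX^\rho$ is isomorphic to a projective matroid fan. Its dimension $e=e(p)$ is locally constant on $X^\rho$. After cutting $F$ down to a neighbourhood of $o$, we have $\dim F=d-e$.

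\emph{The components.} Let $x\in\XX^\rho$ tropicalize to $p$. The complement of a dense affine open set in a variety has pure codimension one. Starting from a component $B_0$ of $\overline\XX$ through $x$, we thus find irreducible varieties $B_0\supset\dots\supset B_k\ni x$ with $\dim B_i=d-i$, whose generic points lie in the orbits of cones $0=\eta_0\subsetneq\dots\subsetneq\eta_k=\rho$.

Put $F_0=F$, and let $F_{i+1}$ be the intersection of $\overline{F_i}$ with the orbit of $\eta_{i+1}$. By induction, $\Trop(B_i\cap\OOO_{\eta_i})\subset F_i\times X^\rho$ near $p$, so $F_i\neq\emptyset$. Each step projects along a recession direction, so $\dim F_{i+1}<\dim F_i$. Thus $k\le d-e$ and $\dim B_k\ge e$. Apply this to a point $x$ lying on only one component of $\XX^\rho$. The tropicalization of that component is connected and of pure dimension. It follows that the component has dimension $e(p)$ for every $p$ in its tropicalization. So components of different dimensions have disjoint tropicalizations.

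\emph{The weights.} Let $p$ be a general point of a facet. Choose a monomial map $\mu\colon\OOO_\rho\to\mathbb G_m^e$ inducing an isomorphism on the tangent lattice of the facet, and a Zariski general $y\in\mathbb G_m^e$ tropicalizing to $\mu(p)$. Where two tropicalizations meet in the expected dimension, their intersection lifts, with the expected multiplicities \cite[Theorem 1.1 and Section 5]{OP}. The general fibre is reduced. So the weight of $p$ is the cardinality of the finite set
\[
S=\{x\in\XX^\rho:\mu(x)=y,\ \trop(x)=p\}.
\]

Put $\VV=\XX\cap(\mu\pi)^{-1}(y)$. As $y$ is general, $\VV$ is dense in the fibre of $\overline\XX$ over $y$. Hence $S$ is the fibre over $p$ of the map $\trop\colon\overline\VV^{\mathrm{an}}\to\T\Sigma$ on the Berkovich analytification. This map is continuous and proper \cite{Pay}. By the lifting theorem, $\Trop\VV=F\times\{p\}$ near $p$.

Let $w$ be a point of this set near $p$. By \eqref{eq:product}, we have $\init_w\XX=\bL_1\times\bL_2$, where $\bL_2$ is a coset of a subtorus mapped isomorphically by $\mu$. So $\init_w\VV$ is a subscheme of dimension $d-e$ of the integral scheme $\bL_1\times\{\mathrm{pt}\}$, and the two are equal. The affinoid $\trop^{-1}(w)$ therefore has a flat model with integral special fibre, and is connected.

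By properness and Definition~\ref{def:split}(2), the point $p$ has arbitrarily small open neighbourhoods $O$ for which $\trop^{-1}(O)\cap\VV^{\mathrm{an}}$ is connected. By density, $\trop^{-1}(O)$ is connected too. These sets form a neighbourhood basis of the finite set $S$ in a Hausdorff space. So $S$ is one point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\eta\subsetneq\rho$ and $p\in X^\rho$. Near $p$, the set $X^\eta$ is the product of a stratum of $\overline F$ and $X^\rho$. For $w\in X^\eta$ near $p$, Proposition~\ref{prop:strata}, Lemma~\ref{lem:incl} and \eqref{eq:product} give
\[
\init_w\XX^\eta=\bL_1\times\init_{\pi w}\XX^\rho
\]
for a real variety $\bL_1$. So $L_w$ is a product with factor $L'_{\pi w}$ in each orthant. Its scaling limit $\Star_wP$ is a product with factor $\Star_{\pi w}P'$. Thus $\overline\XX$ is equisingular, and Theorem~\ref{thm:criterion} provides the isotopy.

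It remains to identify the patchwork. By definition, $\PW(\overline X,\EEE)$ is the closure of the union of the signed facets of $X$ whose initial degeneration has a point of that sign. In the dense orbit this agrees with $\PW(\overline\XX)$, which is there a closed polyhedral $d$-manifold. The set $\PW(\overline\XX)$ is closed, by the isotopy. Finally, $\init_w\XX$ has real points, so $\bL_1$ has real points. The displayed product for $\eta=0$ then shows that every boundary point of $\PW(\overline\XX)$ is a limit of its points in the dense orbit. Hence $\PW(\overline\XX)=\PW(\overline X,\EEE)$. The last assertions of the theorem are Lemma~\ref{lem:examples}.
\end{proof}

\begin{example}
Let $\overline\XX\subset\mathbb P^n$ be any linear subspace over $\KK$ meeting the torus. Let $G$ be the set of coordinates equal to $-\infty$ at $p\in\overline X$. Near $p$, the circuits contained in $G$ constrain only the coordinates in $G$, and the other circuits constrain only the remaining coordinates. So $X=F\times X^\rho$ near $p$, where $F\subset\R^G$ is a tropical linear space. It is connected and invariant under $\R(1,\dots,1)$, which gives Definition~\ref{def:split}(2). Theorem~\ref{thm:split} therefore applies, whichever Pl\"ucker coordinates vanish.
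\end{example}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Call $\rho$ \emph{regular} if it lies in a normal cone of $\Delta$. Then $\XX^\rho$ is defined by the truncation of the equation to a face of $\Delta$, so it is locally linear.

Suppose that $\rho$ is not regular. Let $\Gamma$ be maximal among the faces whose normal cone meets $\relint\rho$. Then $T(\Gamma)\not\subset\rho^\perp$. Otherwise $\relint\rho$ would lie in the span of this normal cone and meet the cone but not its relative boundary, and so $\rho$ would be regular. Hence some edge of the triangulation of $\Gamma$ is not parallel to $\rho^\perp$. The closure of the dual facet meets $\R(\rho)$ in a set of full dimension, so $\XX^\rho=\OOO_\rho$. Thus $\overline\XX$ is locally linear.

Assume the stated condition, and let $\eta\subsetneq\rho$. If $\rho$ is regular, or $\eta$ is not, then $L_w=\pi^{-1}(L'_{\pi w})$ for $w$ near $\R(\rho)$. In the remaining case, such a $w\in P$ is dual to a simplex in a face $\Gamma$ whose normal cone meets $\relint\rho$. Then $L_w$ is invariant under $T(\Gamma)^\perp$, which maps onto $\R(\rho)$. In all cases $L_w$ and $\Star_wP$ are products, so Theorem~\ref{thm:criterion} applies.

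Conversely, suppose that there are a patchworking isotopy and a non-zero $\xi\in T(\Gamma)\cap\rho^\perp$. We may take $\Gamma$ maximal, so that $T(\Gamma)\not\subset\rho^\perp$. Choose $w$ near $\R(\rho)$ dual to a simplex of full dimension in $\Gamma$. Then $\init_w\XX$ is defined by $\sum c_mx^m$, summed over the vertices of this simplex, and its logarithmic normal vector at $x$ is $\sum c_mx^m\,m$.

The simplex is unimodular. So, at real points and up to scale, these are all the vectors $\sum u_mm$ with $\sum u_m=0$ and all $u_m\neq0$. They are dense in $T(\Gamma)$, and each non-empty orthant contributes an open set. Choose an orthant whose normal directions accumulate at $\xi$. Its general normal vector is not in $\rho^\perp$, so $\dim\pi(L_w)=\dim\R(\rho)$. By Lemma~\ref{lem:rescale}, the differentials of $\pi|_{L_w}$ have bounded right inverses. Then the limiting tangent hyperplane $\xi^\perp$ maps onto $\R(\rho)$, which contradicts $\xi\in\rho^\perp$.
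\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) Take the constant family parametrised by
\[
(x_1,x_2,x_3)=\bigl(z(z-1),\ z(z-1)^2,\ z+1\bigr).
\]
Its closure in $\C\mathbb P^3$ is a twisted cubic, whose real part is a circle. In the torus coordinates $x_1^2/x_2=z$, $x_2/x_1=z-1$ and $x_3=z+1$ it is a line, so its tropical limit is non-singular. The punctures $z=0$ and $z=1$ give rays with directions $(-1,-1,0)$ and $(-1,-2,0)$. Both end at $(-\infty,-\infty,0)$, and $x_3>0$ at both punctures. So four edges of the patchwork meet at one point, and the patchwork is not a circle.

(2) For $a>1$, put $f_a(z)=z^2(z-a)^2/(z-1)$. Let $\mathbf S_a\subset(\C^*)^4$ be parametrised by
\[
\bigl(u,\ uz,\ u(z-a),\ f_a(z)\bigr),\qquad u\neq0,\quad z\neq0,1,a.
\]
In the torus coordinates $u,z,z-1,z-a$ it is the product of $\C^*$ and a line, so its tropical limit is non-singular. The map $f_a$ from the punctured line to $\C^*$ is proper. Hence the closure of $\mathbf S_a$ in $\C^3\times\C^*$ is obtained by adding the axis $\{0\}\times\C^*$. Over $y\in\R^*$, the real part of the closure consists of one line through the origin for each real solution of $f_a(z)=y$.

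The patchwork does not depend on $a$. The zeros $0,a$ and the poles $1,\infty$ of $f_a$ alternate along $\R\mathbb P^1$. So each non-empty piece of the patchwork in the dense orbit is the sum of the line $\R(1,1,1,0)$ and a union of two rays whose last coordinates have opposite signs. Condition (b) follows, and exactly four half-planes of the patchwork meet at each point of the axis.

The critical points of $f_a$ on the punctured line are the roots of $3z^2-(a+4)z+2a$. The discriminant $a^2-16a+16$ changes sign at $a_0=8+4\sqrt3$. For $2\le a<a_0$ there is no real critical point. The other non-empty initial degenerations of $\mathbf S_a$ are cosets of subtori on which the last coordinate is non-constant. So (a) holds, and Theorem~\ref{thm:criterion} gives \eqref{eq:homeo} for the constant family $\mathbf S_a$.

For $a$ slightly larger than $a_0$, the function $f_a$ has two simple critical points in $(1,a)$. Some regular value then has four real preimages. Eight half-planes of $\R\overline{\mathbf S}_a$ meet along the axis there. Comparing local homology groups, we see that $\R\overline{\mathbf S}_a$ is not homeomorphic to the patchwork.

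Now take the families $a=a_0-t$ and $a=a_0+t$. In every orbit, both have the same initial degenerations as $\overline{\mathbf S}_{a_0}$. For small $t>0$, the homeomorphism \eqref{eq:homeo} exists for the first and not for the second.
\end{proof}

\end{document}
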